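\documentclass[11pt]{llncs}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{boxedminipage}

\newcommand{\opts}{opt_S}
\newcommand{\ed}{{\sf ed}}
\newcommand{\ea}{{\sf ea}}
\newcommand{\cdpe}{{\sc CDPE}}
\newcommand{\cdbe}{{\sc CDBE}}
\newcommand{\NP}{{\sf NP}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\displaycase}[1]{\medskip\noindent{\bf #1}}

\title{Editing to Eulerian Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Dabrowski, Golovach, van 't Hof and Paulusma proved that {\sc Eulerian
Editing} is polynomial-time solvable for graphs and for digraphs. More
generally, they showed how to reach a connected graph with prescribed degree
parities, or a weakly connected digraph with prescribed degree balances, by a
minimum number of
\begin{itemize}
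\item edge additions, or
\item edge additions and edge deletions.
\end{itemize}
We give a short proof of all four results, including the exact formulas for
the optimum. One elementary lemma about joining components serves all four
problems. For undirected editing, we leave a spanning forest untouched and read
off the edits from a $2$-colouring of that forest. No matching algorithm is
needed for this problem, and the time to find an optimal solution drops from
$O(n^3)$ to $O(n+m)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph modification problem asks how many operations of a given kind are
needed to move a graph into a given class. We consider the class of Eulerian
graphs, that is, connected graphs with all degrees even, and its directed
counterpart. The complexity depends on the operations. If edges may only be
added, the problem is polynomial-time solvable by a result of Boesch, Suffel
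and Tindell~\cite{BST77}. If edges may only be deleted, it is \NP-complete, as
shown by Cai and Yang~\cite{CY11}, but fixed-parameter tractable, as shown by
Cygan et al.~\cite{CMPPS14}. The case in which both operations are available,
{\sc Eulerian Editing}, was settled by Dabrowski, Golovach, van 't Hof and
Paulusma~\cite{DGHP16}. We refer to~\cite{CDFG20} for a survey of edge
modification problems.

Dabrowski et al.\ solved two more general problems. Write $\ea$ for edge
addition and $\ed$ for edge deletion, and let $S=\{\ea\}$ or $S=\{\ea,\ed\}$.

\begin{center}
\begin{boxedminipage}{.99\textwidth}
\begin{tabular}{rp{.74\textwidth}}
\cdpe($S$): & \textsc{Connected Degree Parity Editing$(S)$}\\
\textit{Instance:} & A graph $G=(V,E)$, a map $\delta\colon V\to\{0,1\}$ and
a budget $k$.\\
\textit{Question:} & Do at most $k$ operations from $S$ suffice to make $G$
connected, with $d(v)\equiv\delta(v)\pmod 2$ for all $v\in V$?
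\end{tabular}
\end{boxedminipage}
\end{center}

\begin{center}
\begin{boxedminipage}{.99\textwidth}
\begin{tabular}{rp{.74\textwidth}}
\cdbe($S$): & \textsc{Connected Degree Balance Editing$(S)$}\\
\textit{Instance:} & A digraph $G=(V,E)$, a map $\delta\colon V\to\mathbb{Z}$
and a budget $k$.\\
\textit{Question:} & Do at most $k$ operations from $S$ suffice to make $G$
weakly connected, with $d^+(v)-d^-(v)=\delta(v)$ for all $v\in V$?
\end{tabular}
\end{boxedminipage}
\end{center}

\noindent
Their main result is that these problems are polynomial-time solvable for both
choices of $S$. Taking $\delta\equiv0$ and $S=\{\ea,\ed\}$ gives {\sc Eulerian
Editing} and its directed version. They also proved hardness results for vertex
deletion, which are independent of the algorithms and are not treated here.

\paragraph{\bf Our Contribution.}
We reprove the polynomial-time results in full; see Table~\ref{tab:results}.
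The original proof, of which we know no earlier simplification, runs three
separate exchange arguments. Each starts from a minimum join or a maximum
matching, follows the components of the edited graph, and analyses the
structure that remains when no exchange helps. Three observations remove this
analysis.

\begin{itemize}
\item If we first make the edits touch every component of $G$, and only then
connect the components, two counts show that we never exceed the obvious lower
bound (Lemma~\ref{lem:link}). The argument does not need the edit set to be
minimum, and it is the same for graphs and digraphs.
\item In a graph, deletions are harmless if they avoid a spanning forest. With
one exception, the vertices of wrong parity can be paired so as to avoid such a
forest, by $2$-colouring it (Lemma~\ref{lem:pair}).
\item In a digraph, an adjacency lost through deletions can be restored at no
cost by inserting a directed $2$-cycle.
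\end{itemize}

\begin{table}[htb]
\begin{center}
\begin{tabular}{l|ll|ll}
Problem & \multicolumn{2}{l|}{\ Dabrowski et al.} &
\multicolumn{2}{l}{\ This paper}\\ \hline
\cdpe($\{\ea\}$) & \ Thm.~1\ & \ $O(n^3)$ &
\ Thm.~\ref{thm:add}\ & \ $O(n^3)$\\
\cdpe($\{\ea,\ed\}$)\ & \ Thm.~2\ & \ $O(n^3)$; decision in $O(n+m)$\ &
\ Thm.~\ref{thm:edit}\ & \ $O(n+m)$\\
\cdbe($S$), both $S$\ & \ Thm.~4\ & \ $O(n^3\log n\log\log n)$ &
\ Thm.~\ref{thm:dir}\ & \ $O(n^3\log n)$
\end{tabular}
\end{center}
\caption{Time to find an optimal solution. The middle column refers to the
arXiv version of~\cite{DGHP16}. The gain in the last row comes only from the
choice of flow algorithm.}
\label{tab:results}
\end{table}

Several ingredients come from earlier work. The formulas for the optimum, their
lower bounds, the translation into joins and the solutions for instances whose
degrees are already correct are due to Dabrowski et al.~\cite{DGHP16}, who
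build on~\cite{BST77}. The three local moves in Lemma~\ref{lem:link} also occur
in their proofs; our change lies in the order and the analysis of these moves.
One of them is the classical switch that makes a realization of a degree
sequence connected (see Hakimi~\cite{Ha62}). Keeping a spanning tree and
correcting parities outside it is a familiar idea from the study of spanning
Eulerian subgraphs (see Jaeger~\cite{Ja79}). No result of~\cite{DGHP16} is
assumed below.

\section{Preliminaries}\label{sec:prelim}

Input and output graphs have no loops or multiple edges, but a digraph may
contain two opposite arcs. We fix $S$ and an instance $(G,\delta)$, where
$G=(V,E)$ has $n\geq1$ vertices and $m$ edges, and we minimize the number of
operations. To handle graphs and digraphs together, we also call arcs edges and
write $uv$ for an arc from $u$ to $v$. In a digraph, paths and cycles are
directed, while connectivity and components ignore directions. A \emph{bridge}
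of a graph is an edge on no cycle. A \emph{spanning forest} consists of a
spanning tree of each component. Components, spanning forests and bridges can
be found in linear time by depth-first search.

Let $G_S$ be the multigraph on $V$ with one edge for each permitted operation.
If $G$ is a graph, adding or deleting $uv$ is represented by the edge $uv$, so
$G_S$ is the complement of $G$ or the complete graph. If $G$ is a digraph,
adding $uv$ and deleting $vu$ have the same effect on the balances $d^+-d^-$,
and each is represented by its own arc from $u$ to $v$. For
$F\subseteq E(G_S)$, let $G\sd F$ be the result of performing the operations
in~$F$. It never helps to undo an operation, so we need only consider such
sets.

For $v\in V$, put
\[
f(v)=\begin{cases}
(\delta(v)-d_G(v))\bmod 2 & \text{if $G$ is a graph,}\\
\delta(v)-d_G^+(v)+d_G^-(v) & \text{if $G$ is a digraph.}
\end{cases}
\]
Let $T=\{v\mid f(v)\neq0\}$ be the set of \emph{terminals}, and let
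$t=\sum_v|f(v)|$. A set $F\subseteq E(G_S)$ is a \emph{join} if every vertex
$v$ satisfies $d_F(v)\equiv f(v)\pmod2$, or, for digraphs,
$d_F^+(v)-d_F^-(v)=f(v)$. Thus $F$ is a join exactly when $G\sd F$ meets the
degree constraints. A \emph{solution} is a join $F$ for which $G\sd F$ is
connected. Let $\tau$ and $\opts$ be the minimum sizes of a join and of a
solution, with value $\infty$ if there is none.

For graphs, a join is a $T$-join of $G_S$ in the usual sense. For digraphs, it
is an integral flow in $G_S$ with supplies $f$ and unit capacities, and its
size is its cost when all arcs cost~$1$. Edmonds and Johnson~\cite{EJ73} find a
minimum $T$-join in $O(n^3)$ time. Goldberg and Tarjan~\cite{GT90} find a
minimum-cost flow, integral for integral data, in $O(n^3\log(nC))$ time when
the costs are integers of absolute value at most $C$. This gives the following
lemma, which Theorem~\ref{thm:edit} does not use.

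\begin{lemma}[\cite{EJ73,GT90}]\label{lem:join}
One can find a minimum join, or decide that there is no join, in $O(n^3)$ time
for graphs and in $O(n^3\log n)$ time for digraphs.
\end{lemma}

A minimum join contains no cycle, since removing a cycle leaves a join. A join
$F$ without cycles splits, in linear time, into $t/2$ edge-disjoint paths whose
set of ends is $T$. To see this, start at a vertex of odd degree (positive
balance) in $F$, walk along $F$ until stuck, remove the path, and repeat. Each
path stops at a vertex of odd degree (negative balance), so it accounts for one
unit of $|f|$ at each end. What finally remains is even (balanced) and has no
cycle, so it is empty.

\section{Linking the Components}\label{sec:link}

In this section $G$ is a graph or a digraph. Suppose that $p$ components of $G$
contain no terminal and $q$ components contain at least one, and put
\[
\beta=\max\{p+q-1,\;p+t/2\}.
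\]
An edge is \emph{crossing} if its ends lie in different components of $G$.
Every possible crossing edge, in either direction, belongs to $G_S$ and
represents an addition. A join $F$ \emph{touches} a component if some edge of
$F$ has an end in it. Let $Q(F)$ be the undirected multigraph obtained from
$(V,F)$ by identifying the vertices of each component of $G$ into one node.
Loops and parallel edges are kept and count as cycles of $Q(F)$. We call $F$
\emph{linking} if $Q(F)$ is connected.

Every solution is linking. Conversely, a linking join $F$ is a solution
provided that the vertex set of each component of $G$ stays connected in
$G\sd F$. This holds in particular if $F$ deletes nothing.

\begin{lemma}\label{lem:lower}
If $T\neq\emptyset$ or $p\geq2$, then $\opts\geq\max\{\tau,\beta\}$.
\end{lemma}

\begin{proof}
Let $F$ be a solution. It is a join, so $|F|\geq\tau$, and it is linking, so
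$|F|\geq p+q-1$. Each terminal $v$ is incident with at least $|f(v)|$ edges of
$F$. A component without terminals is not the only component, so one of its
vertices is incident with a positive, even number of edges of $F$. Hence
$2|F|\geq t+2p$. \qed
\end{proof}

This settles most instances with $T=\emptyset$. If $p=1$, then $\opts=0$. If
$p\geq3$, or if $p=2$ and $G$ is a digraph, then adding a cycle through one
vertex of each component gives a solution of size $p=\beta$, which is optimal.
For $T\neq\emptyset$ we use the next lemma.

\begin{lemma}\label{lem:link}
Let $T\neq\emptyset$, and let $F_0$ be a join without cycles. In
$O(n+m+|F_0|)$ time one can find a linking join $F$ such that
$|F|\leq\max\{|F_0|,\beta\}$ and every edge of $F\setminus F_0$ is crossing.
\end{lemma}

\begin{proof}
We start with $F=F_0$ and modify $F$ in two steps. To \emph{subdivide} an edge
$uv\in F$ by a vertex $z$ is to replace it by $uz$ and $zv$. This is the only
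move that enlarges $F$, and we use it only when $|F|<\beta$.

\displaycase{Step 1:} \emph{Touch every component.}\\
Split $F$ into $t/2$ paths as in Section~\ref{sec:prelim}. A \emph{position} is
an occurrence of a vertex as an inner vertex of one of these paths, so there
are $|F|-t/2$ positions. Reserve one position in each touched component that
has no terminal.

While some component is untouched, choose a vertex $z$ in it. This component
has no terminal, so at most $p-1$ positions are reserved.
\begin{itemize}
\item If some position is not reserved, put $z$ in its place: the subpath $uvw$
around it becomes $uzw$.
\item Otherwise $|F|\leq t/2+p-1<\beta$. Subdivide any edge of $F$ by $z$.
\end{itemize}
Then reserve the position of $z$. The two new edges are crossing and were not
in $F$, and we still have $t/2$ edge-disjoint paths with the same ends. So $F$
is still a join. Terminals and reserved positions stay on the paths, so a
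touched component remains touched.

\displaycase{Step 2:} \emph{Connect $Q(F)$.}\\
Now every component of $Q(F)$ contains an edge. While $Q(F)$ is disconnected,
do the following.
\begin{itemize}
\item If some $uv\in F$ lies on a cycle of $Q(F)$, take an edge $u'v'\in F$ in
another component of $Q(F)$ and \emph{switch}: replace $uv,u'v'$ by $uv',u'v$.
Removing $uv$ leaves its component connected. Removing $u'v'$ leaves at most
two pieces, and the new edges attach them to the first component.
\item Otherwise $Q(F)$ is a disconnected forest on $p+q$ nodes, so
$|F|\leq p+q-2<\beta$. Subdivide any edge of $F$ by a vertex from another
component of $Q(F)$.
\end{itemize}
In both cases the two new edges are distinct and run between different
components of $Q(F)$, so they are crossing and were not in $F$. Parities and
balances are preserved, and two components of $Q(F)$ merge. Hence we end with a
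linking join as required.

\medskip\noindent
It remains to bound the running time. Once the unreserved positions are listed,
each move of Step~1 takes constant time. For Step~2, fix a spanning forest of
$Q(F)$ and list, for each component of $Q(F)$, its edges outside the forest.
Order the components so that those with non-empty lists come first, and merge
them one by one into the first. As long as the list of the growing component is
non-empty, take $uv$ from it and switch. Then put $uv'$ in the forest, let
$u'v$ take the place of $u'v'$ in the forest or in its list, and concatenate
the two lists. This maintains a spanning forest and uses up one list entry. By
the ordering, the list of the growing component runs out only when all lists
are empty, that is, when $Q(F)$ is a forest. From then on we subdivide. So each
merge takes constant time. \qed
\end{proof}

\section{Connected Degree Parity Editing}\label{sec:undirected}

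In this section $G$ is a graph, so $t=|T|$. We begin with edge additions.

\begin{theorem}\label{thm:add}
For $S=\{\ea\}$, an optimal solution of \cdpe$(S)$, if there is one, can be
found in $O(n^3)$ time. If $T\neq\emptyset$, then $\opts=\max\{\tau,\beta\}$.
\end{theorem}

\begin{proof}
Let $T\neq\emptyset$. If there is a join, find a minimum one by
Lemma~\ref{lem:join} and apply Lemma~\ref{lem:link}. The resulting linking join
deletes nothing, so it is a solution, and it is optimal by
Lemma~\ref{lem:lower}.

For $T=\emptyset$, only $p=2$ remains. A solution is then non-empty with all
degrees even, so it contains a cycle of the complement of $G$. If one component
has non-adjacent vertices $x,y$, add the triangle $xyz$ with $z$ in the other
component; so $\opts=3$. Otherwise the complement is complete bipartite. If
both sides have at least two vertices, any $4$-cycle is a solution and
$\opts=4$. If not, there is no cycle and $\opts=\infty$. \qed
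\end{proof}

We now allow deletions. A \emph{pairing} is a partition of $T$ into pairs. It
is a join, and we want one whose deletions do no harm. Call $G[T]$ a
\emph{bridge star} if it is a star $K_{1,r}$, $r\geq1$, whose edges are all
bridges of $G$.

\begin{lemma}\label{lem:pair}
If $|T|$ is even and $G[T]$ is not a bridge star, then in $O(n+m)$ time one can
find a spanning forest of $G$ and a pairing that uses no edge of this forest.
\end{lemma}

\begin{proof}
Take a spanning forest $R$ and colour it properly with two colours. This splits
$T$ into two sets $X$ and $Y$, each independent in $R$. If $|X|$ and $|Y|$ are
even, form pairs inside $X$ and inside $Y$. If both are odd and some $x\in X$
and $y\in Y$ are non-adjacent in $R$, take the pair $xy$ and pair the rest
inside $X$ and inside $Y$.

Otherwise $X$ and $Y$ are non-empty and $R$ contains all edges between them. As
$R$ has no $4$-cycle, we may assume that $X=\{x\}$. If all edges $xy$ with
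$y\in Y$ were bridges of $G$, then $Y$ would be independent in $G$ and $G[T]$
would be a bridge star. So some such $xy$ is not a bridge, and we can exchange
it for another edge of $G$ to get a spanning forest $R'$. Take the pair $xy$
and pair $Y\setminus\{y\}$ arbitrarily. Any two vertices of $Y\setminus\{y\}$
have the common neighbour $x$ in $R'$, so they are non-adjacent in $R'$.

To look for the non-adjacent $x$ and $y$, count the neighbours in $Y$ that each
$x\in X$ has in $R$. Thus all steps take linear time. \qed
\end{proof}

We can now prove the main theorem. For $n\leq2$ there are at most two sets of
operations to try, so we state it for $n\geq3$.

\begin{theorem}\label{thm:edit}
Let $S=\{\ea,\ed\}$ and $n\geq3$. Then
\[
\opts=\begin{cases}
\infty & \text{if $|T|$ is odd,}\\
0 & \text{if $T=\emptyset$ and $p=1$,}\\
\max\{3,p\} & \text{if $T=\emptyset$ and $p\geq2$,}\\
|T|/2+1 & \text{if $|T|$ is even, $G$ is connected}\\
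 & \text{\quad and $G[T]$ is a bridge star,}\\
\max\{p+q-1,\,p+|T|/2\} & \text{otherwise.}
\end{cases}
\]
An optimal solution of \cdpe$(S)$, if there is one, can be found in $O(n+m)$
time.
\end{theorem}

\begin{proof}
If $|T|$ is odd there is no join, so let $|T|$ be even.

\displaycase{Case 1:} $T=\emptyset$.\\
Only $p=2$ remains. A solution contains a cycle, so $\opts\geq3$. As $n\geq3$,
some component has an edge $xy$. Delete it and add $xz$ and $zy$, where $z$
lies in the other component.

\displaycase{Case 2:} \emph{$T\neq\emptyset$ and $G[T]$ is not a bridge star.}\\
Lemma~\ref{lem:pair} gives a spanning forest $R$ and a pairing $M$ that avoids
it. As $|M|=t/2\leq\beta$, Lemma~\ref{lem:link} turns $M$ into a linking join
$F$ with $|F|\leq\beta$. The new edges are crossing, so $F$ also avoids $R$,
and $G\sd F$ contains $R$. Hence $F$ is a solution, and it is optimal by
Lemma~\ref{lem:lower}.

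\displaycase{Case 3:} \emph{$G[T]$ is a bridge star with centre $x$.}\\
Take any pairing $M$. Exactly one of its pairs is an edge of $G$, namely the
pair $xy$ containing $x$. Subdividing $xy$ by a vertex $z\notin\{x,y\}$ gives a
join $M_z$ of size $t/2+1$.

If $G$ is disconnected, choose $z$ outside the component that contains $T$.
Then $M_z$ has no cycle and deletes nothing, and $|M_z|\leq\beta$ as $p\geq1$.
Lemma~\ref{lem:link} gives a linking join of size at most $\beta$ that deletes
nothing. This is an optimal solution by Lemma~\ref{lem:lower}.

If $G$ is connected, choose $z$ adjacent to $x$ or $y$. As $xy$ is a bridge,
$z$ is adjacent to exactly one of them. So $M_z$ keeps $xy$, exchanges one of
$xz,zy$ for the other, and otherwise only adds edges. Hence it is a solution.
Any smaller join is a pairing, so it deletes some edge $xy'$ of the star. The
side of this bridge that contains $y'$ has no other terminal, so no added edge
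reaches that side and the result is disconnected. Thus $\opts=t/2+1$.

\medskip\noindent
All joins used have $O(n)$ edges, and $G_S$ is never built. So recognizing the
case and constructing the solution take $O(n+m)$ time. \qed
\end{proof}

\section{Connected Degree Balance Editing}\label{sec:directed}

In this section $G$ is a digraph.

\begin{theorem}\label{thm:dir}
Let $S=\{\ea\}$ or $S=\{\ea,\ed\}$. Then
\[
\opts=\begin{cases}
0 & \text{if $T=\emptyset$ and $p=1$,}\\
p & \text{if $T=\emptyset$ and $p\geq2$,}\\
\max\{\tau,\,p+q-1,\,p+t/2\} & \text{if $T\neq\emptyset$.}
\end{cases}
\]
An optimal solution of \cdbe$(S)$, if there is one, can be found in
$O(n^3\log n)$ time.
\end{theorem}

\begin{proof}
The case $T=\emptyset$ was settled in Section~\ref{sec:link}, so let
$T\neq\emptyset$. If there is no join, then $\opts=\tau=\infty$. Otherwise
Lemmas~\ref{lem:join} and~\ref{lem:link} give a linking join $F$ with
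$|F|\leq\max\{\tau,\beta\}$. Let $H=G\sd F$.

Whenever two vertices $u,v$ are adjacent in $G$ but not in $H$, insert both
$uv$ and $vu$ into $H$. This can happen only if $\ed\in S$. It changes no
balance, cancels at least one deletion and makes at most one new addition, so
the number of operations does not grow. Afterwards $H$ has every adjacency of
$G$ and every crossing arc of $F$, so it is connected. By
Lemma~\ref{lem:lower} we have an optimal solution. Apart from
Lemma~\ref{lem:join}, everything takes $O(n^2)$ time. \qed
\end{proof}

\section{Conclusions}\label{sec:concl}

The four polynomial-time results of~\cite{DGHP16} all follow from
Lemma~\ref{lem:link}, once deletions are kept from splitting a component. The
lemma uses nothing about $G_S$ except that it contains every crossing edge. So
for $S=\{\ea\}$ and $T\neq\emptyset$, the formula $\opts=\max\{\tau,\beta\}$
still holds if any set of additions inside components is forbidden, with $\tau$
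computed among the remaining operations.

For undirected editing, a $2$-colouring replaces the computation of a minimum
join. We leave open whether the flow computation can be avoided in a similar
way for \cdbe($\{\ea,\ed\}$).

\end{document}
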